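\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[The zeroth law for the stochastic Primitive Equations]{The Zeroth Law of Turbulence for the\\ Axisymmetric Stochastic Primitive Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\nabla_h}
\newcommand{\dz}{\partial_z}
\newcommand{\dr}{\partial_r}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{top}}
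\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We prove the zeroth law of turbulence for axisymmetric swirl-free solutions of the 3D Primitive Equations in a closed annular basin. The equations have no drag, and the noise is additive, white in time, smooth in space, and independent of the viscosity. Every invariant measure in this class dissipates energy at the injection rate $\eps$ and has mean energy at most $C\eps^{2/3}$, for every value of the viscosity. For a steady force with nonzero circulation we prove Taylor's dissipation law from above and from below, for all solutions in the class. Without forcing, the energy of every such solution is at most $C/t^2$, uniformly in the viscosity and in the initial datum.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Primitive Equations describe a viscous incompressible fluid in hydrostatic balance, and they underlie most large scale models of the ocean and the atmosphere. Since Novikov~\cite{Nov}, a standard way to model sustained turbulence in a fluid is to drive it by white noise and to study the invariant measures $\mu_\nu$ as the viscosity $\nu$ tends to zero. In such a state the mean dissipation equals the rate $\eps$ at which the noise injects energy. The \emph{zeroth law} of turbulence, which goes back to Taylor~\cite{Tay} and Kolmogorov~\cite{K41}, asserts that $\eps\simeq U^3/L$ at large Reynolds number, where $U$ is the root mean square velocity and $L$ is the size of the flow. Since $\eps$ is prescribed, the main content of the law is that the energy stays bounded:
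\begin{align}
\sup_{\nu>0}\int \|v\|_{L^2}^2\,d\mu_\nu(v)<\infty. \label{eq:zeroth}
\end{align}
The energy balance gives only the bound $C\eps/\nu$.

At fixed viscosity the theory is well developed. The framework is due to Lions, Temam and Wang~\cite{LTW}. Global strong solutions in three dimensions were constructed in~\cite{CT,KZ}, and in~\cite{DGTZ} for the stochastic equations. Glatt-Holtz, Kukavica, Vicol and Ziane~\cite{GKVZ}, whose work is the starting point of this paper, proved that invariant measures exist in the periodic setting and that they have a logarithmic moment in $H^2$. Uniqueness of the invariant measure was obtained in~\cite{Agr} for nondegenerate white noise, and exponential mixing was obtained in~\cite{BGN} for degenerate bounded noise and in~\cite{LLL} for degenerate white noise. These results do not say whether the invariant measures describe turbulence, since their constants depend on $\nu$.

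Much less is known as $\nu\to0$. The bound \eqref{eq:zeroth} holds for the Burgers equation~\cite{EKMS,BK} and for a dyadic shell model~\cite{FGV}. It fails for the 2D Navier-Stokes equations on the torus, where the energy is of order $1/\nu$~\cite{KS}. For the 3D Navier-Stokes equations, the much weaker property that the energy is $o(1/\nu)$ is the hypothesis from which the $4/5$ law is derived in~\cite{BCPW}. For deterministic forces, the estimates of~\cite{DF} bound the dissipation from above by $U^3/L$, and the examples of anomalous dissipation in~\cite{BDL,Che} use forces that change with $\nu$. The closest result for a hydrostatic fluid is that of Bardos, Boutros and Titi~\cite{BBT}. They consider the unforced planar equations in a half-space, with horizontal viscosity only and with zero pressure. For data that are not constant on the boundary, they prove that either the energy or the enstrophy is dissipated anomalously in finite time.

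In this paper we prove \eqref{eq:zeroth} for axisymmetric swirl-free solutions of the 3D Primitive Equations in a closed annular basin. Theorem~\ref{thm:zeroth} gives the bound with the Kolmogorov scaling $\eps^{2/3}$. It applies to every invariant measure in this class, even when a single mode is forced. We are not aware of an earlier proof of \eqref{eq:zeroth} for an incompressible fluid equation without drag, driven by a fixed additive Gaussian white noise. Theorem~\ref{thm:lower} gives lower bounds with the same scaling, so that the flow does not die out as $\nu\to0$. We also prove the two deterministic forms of the law. By Theorem~\ref{thm:decay}, every unforced solution in the class loses its energy on the inertial time scale $L/U$. By Theorem~\ref{thm:steady}, under a steady force with nonzero circulation, every solution in the class has mean dissipation comparable to $U^3/L$.

The obstacle to \eqref{eq:zeroth} is that energy may accumulate in a long-lived large scale flow. We exclude this by a virial identity. The inviscid dynamics increases a certain moment of the vorticity, at a rate which controls the \emph{whole} kinetic energy (Lemma~\ref{lem:virial}). Related identities for the axisymmetric Euler equations in $\mathbb R^3$ appear in the work of Chae and Imanuvilov~\cite{CI} and of Choi and Jeong~\cite{CJ}. For the Euler equations in a closed vessel the vertical velocity on the outer wall contributes a term of the wrong sign, and the hydrostatic balance removes this term. In a stationary state the growth of the moment has to be cancelled by a flux of vorticity through the boundary. We bound this flux by the dissipation rates of energy and enstrophy, both of which are fixed by the noise. For this we use a boundary layer of width proportional to $\nu$, as in Hopf~\cite{Hopf}, Kato~\cite{Kato}, and Doering and Constantin~\cite{DC}.

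The decay theorem rests on a second observation. For smooth inviscid solutions the velocity on the top and on the bottom obeys a Burgers equation driven by the pressure, a structure which is exploited in~\cite{BBT}. We show that, in the presence of viscosity, the largest inward velocity in each vertical column is a subsolution of such an equation.

We stress the scope of the results. They concern the velocity part of the Primitive Equations, as does~\cite{GKVZ}, and only flows with the stated symmetry. We prove nothing about invariant measures without this symmetry, nor about the Navier-Stokes equations. Some restriction on the noise is necessary, as Remark~\ref{rem:fail} shows.

\subsection{The stochastic Primitive Equations}
Let $\OO=\{x\in\mathbb R^2: 1<|x|<2\}\times(0,1)$ and $e_r=x/|x|$. The horizontal velocity $v$, the vertical velocity $w$, and the pressure $p$ satisfy
\begin{align}
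&dv+\left(-\nu\Delta v+v\cdot\grad v+w\dz v+\grad p\right)dt=f e_r\,dt+\sum_{k=1}^n\sigma_k e_r\,dW^k, \label{eq:P:1}\\
&\grad\cdot v+\dz w=0,\qquad \dz p=0. \label{eq:P:2}
\end{align}
Here $\grad$ is the gradient in $x$, $\Delta$ is the full Laplacian, and the $W^k$ are independent Brownian motions. The scalar functions $f$ and $\sigma_k$ depend on $x$ only through $r=|x|$. The top and the bottom are stress-free and the side walls are solid:
\begin{align}
\dz v=0,\quad w=0\quad\mbox{for } z\in\{0,1\},\qquad\qquad v=0\quad\mbox{for } r\in\{1,2\}. \label{eq:BC}
\end{align}

\subsection{Reformulation of the equations for axisymmetric flows}
A flow is axisymmetric and swirl-free if $v=u(r,z)e_r$. For such flows the last condition in \eqref{eq:BC} only says that the side walls are impermeable, so no part of the boundary exerts friction on $v$. We write
\[
Q=(1,2)\times(0,1),\qquad dm=r\,dr\,dz,\qquad \nabla=(\dr,\dz),\qquad \overline g(r)=\int_0^1g(r,z)\,dz,
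\]
and denote by $\la\cdot,\cdot\ra$ and $\|\cdot\|$ the inner product and the norm of $L^2(Q,dm)$. By \eqref{eq:P:2} and \eqref{eq:BC} we have $\overline u=0$. We assume that $\overline f=\overline{\sigma_k}=0$, which loses no generality, since the vertical means may be absorbed in the pressure. The system becomes
\begin{align}
du+\left(\nu Au+u\dr u+w\dz u+\dr p\right)dt=f\,dt+\sum_k\sigma_k\,dW^k, \label{eq:u}
\end{align}
where
\begin{align}
A=-\Big(\dr^2+\frac1r\dr-\frac1{r^2}+\dz^2\Big),\qquad
w=w(u)=-\int_0^z\Big(\dr u+\frac ur\Big)dz',\qquad
\dr p=-\frac1r\dr\big(r\,\overline{u^2}\big). \label{eq:Awp}
\end{align}
The formula for the pressure is the vertical mean of \eqref{eq:u}.

\subsection{Well-posedness and invariant measures}
We use the spaces
\begin{align*}
H&=\{u\in L^2(Q): \overline u=0\},\\
V&=\{u\in H\cap H^1(Q): u=0\mbox{ for } r\in\{1,2\}\},\\
\DD(A)&=\{u\in V\cap H^2(Q): \dz u=0\mbox{ for } z\in\{0,1\}\},
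\end{align*}
and set
\[
\|u\|_V^2=\|\nabla u\|^2+\|u/r\|^2,\qquad \|u\|_{\tp}^2=\int_1^2u(r,1)^2\,r\,dr.
\]
Then $2\pi\|u\|^2$ and $2\pi\|u\|_V^2$ are the squared $L^2(\OO)$ norms of $v$ and of its full gradient. The operator $A$ is positive and self-adjoint on $H$, and $\la Au,u\ra=\|u\|_V^2$. Even reflection in $z$ and elliptic regularity show that $\|Au\|$ is equivalent to the $H^2$ norm on $\DD(A)$. The eigenfunctions of $A$ have the form $\alpha(r)\cos(j\pi z)$ with $j\geq1$.

Throughout the paper $\sigma_k\in\DD(A)\cap C^2(\overline Q)$, and $f\in L^\infty((0,\infty)\times Q)$ is deterministic. Neither depends on $\nu$. The rates at which the noise injects energy and enstrophy are
\begin{align}
\eps=\frac12\sum_k\|\sigma_k\|^2,\qquad \eta=\frac12\sum_k\|r^{-1}\dz\sigma_k\|^2. \label{eq:rates}
\end{align}

\begin{theorem}[\bf Strong solutions and invariant measures]\label{thm:wp}
Let $\nu>0$ and let $u_0$ be a $V$-valued random variable independent of the noise. Then \eqref{eq:u} has a unique adapted solution with $u(0)=u_0$ and
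\[
u\in C([0,\infty);V)\cap L^2_{loc}([0,\infty);\DD(A))\quad\mbox{a.s.}
\]
If $f=0$, the associated Markov semigroup is Feller on $V$ and has an ergodic invariant measure.
\end{theorem}

The field $ue_r$ is the strong solution of the three dimensional problem \eqref{eq:P:1}--\eqref{eq:BC}, in the sense of~\cite{DGTZ}. Hence the invariant measures of \eqref{eq:u} are exactly those invariant measures of the 3D stochastic Primitive Equations which are concentrated on axisymmetric swirl-free flows. Theorem~\ref{thm:wp} requires no new idea. Since~\cite{GKVZ} does not allow side walls, we include a short proof.

\subsection{Main results}
Our main theorem is the following.

\begin{theorem}[\bf The zeroth law]\label{thm:zeroth}
Let $f=0$ and $\eps>0$, and set $\kappa=(\eta/\eps)^{1/2}$. There is a universal constant $C$ such that, for every $\nu>0$ and every invariant measure $\mu$ of \eqref{eq:u},
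\begin{align}
\nu\int_V\|u\|_V^2\,d\mu(u)=\eps
\qquad\mbox{and}\qquad
\int_V\left(\|u\|^2+\|u\|_{\tp}^2\right)d\mu(u)\leq C\kappa\,\eps^{2/3}. \label{eq:main}
\end{align}
\end{theorem}

The number $\kappa$ measures the vertical wave number of the noise and does not depend on its amplitude. The next theorem shows that $\eps^{1/3}$ is the true velocity scale. For $0<a,b\leq 1/2$, we denote the layers along the side walls and along the two lids by
\[
S_a=\{(r,z)\in Q:\min(r-1,2-r)<a\},\qquad L_b=\{(r,z)\in Q:\min(z,1-z)<b\}.
\]

\begin{theorem}[\bf Nondegeneracy of invariant measures]\label{thm:lower}
Let $f=0$ and assume that $\sigma_k(\cdot,1)\not\equiv0$ for some $k$. There are $c,K>0$, depending only on the normalized noise $(\eps^{-1/2}\sigma_k)_k$, such that for $0<\nu\leq c\,\eps^{1/3}$ every invariant measure $\mu$ of \eqref{eq:u} satisfies
\begin{align}
\int_V\|u\|_{\tp}^2\,d\mu\geq c\,\eps^{2/3},\qquad
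\nu\int_V\|\dr u\|_{L^2(S_a)}^2\,d\mu\geq c\,\eps,\qquad
\int_V\|u\|_{L^3}^3\,d\mu\geq c\,\eps, \label{eq:lower}
\end{align}
where $a=K\nu\eps^{-1/3}$.
\end{theorem}

The hypothesis holds when the noise acts on any one eigenfunction of $A$. The mean square surface velocity is then of exact order $\eps^{2/3}$, and a fixed fraction of the injected energy is dissipated in layers of width $O(\nu)$ at the side walls. In the interior we obtain the lower bound in $L^3$, and we do not know whether it holds in $L^2$.

We turn to the deterministic equations.

\begin{theorem}[\bf Universal decay]\label{thm:decay}
Assume that all $\sigma_k$ vanish. If $f=0$, then for all $\nu>0$, $u_0\in V$, and $t>0$,
\begin{align}
\|u(t)\|\leq\frac{15}{t}. \label{eq:decay}
\end{align}
For general $f$, there is a universal constant $C$ such that
\begin{align}
\|u(t)\|\leq C\Big(\frac1t+\|f\|_{L^\infty}^{1/2}\Big). \label{eq:absorb}
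\end{align}
\end{theorem}

By \eqref{eq:decay} and the energy balance, unforced solutions obey
\[
2\nu\int_0^T\|u(t)\|_V^2\,dt\geq\|u_0\|^2-\frac{225}{T^2}\qquad\mbox{for all }\nu>0.
\]
Thus \emph{every} nonzero datum in $V$, however smooth, exhibits anomalous dissipation of energy in finite time.

For a steady force the dissipation is not prescribed, and a lower bound has to be proved. We write $\la g\ra_T=T^{-1}\int_0^Tg\,dt$.

\begin{theorem}[\bf Taylor's law for a steady force]\label{thm:steady}
Assume that all $\sigma_k$ vanish and that $f\in\DD(A)\cap C^2(\overline Q)$ is independent of time, with
\[
\Gamma=\int_1^2\big(f(r,1)-f(r,0)\big)\,dr\neq0.
\]
Let $F=\|f\|_{C^2}$. There are a universal constant $C$, and a constant $c>0$ depending only on $|\Gamma|/F$, with the following property. For $0<\nu\leq cF^{1/2}$, every $u_0\in V$, and all sufficiently large $T$,
\begin{align}
cF\leq\big\la\|u\|^2\big\ra_T\leq CF,\qquad
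cF^{3/2}\leq\big\la\nu\|u\|_V^2\big\ra_T\leq CF^{3/2}. \label{eq:taylor}
\end{align}
\end{theorem}

The condition $\Gamma\neq0$ defines an open and dense set of forces. It holds for the first eigenfunction of $A$.

\begin{remark}[\bf The role of the geometry and of the symmetry]\label{rem:fail}
Theorem~\ref{thm:zeroth} is false for the planar equations in a rectangle. There the nonlinear term of $u=\alpha(x)\cos(\pi z)$ equals $\alpha\alpha'$ and is absorbed by the pressure. A noise of this form therefore has a Gaussian invariant measure, with energy proportional to $1/\nu$. In the annulus the same computation leaves the additional term $r^{-1}\alpha^2\sin^2(\pi z)$. The bound \eqref{eq:zeroth} also fails in the annulus for an azimuthal noise that depends only on $r$, again because the nonlinear term is a gradient.
\end{remark}

\begin{remark}[\bf Constant flux of energy]
Let $P_\Lambda$ be the projection onto the eigenfunctions of $A$ with eigenvalues at most $\Lambda$. For a stationary solution with $f=0$, the mean flux of energy out of these modes is $\Pi_\Lambda=\EE\int_0^1\la u\dr u+w\dz u,P_\Lambda u\ra\,dt$. The It\=o formula for $\|P_\Lambda u\|^2$ gives $\Pi_\Lambda=\frac12\sum_k\|P_\Lambda\sigma_k\|^2-\nu\EE\|P_\Lambda u\|_V^2$. Hence \eqref{eq:main} implies
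\[
|\Pi_\Lambda-\eps|\leq\frac12\sum_k\|(1-P_\Lambda)\sigma_k\|^2+C\kappa\,\eps^{2/3}\nu\Lambda.
\]
The flux is thus asymptotically equal to $\eps$ throughout the range $1\ll\Lambda\ll1/\nu$.
\end{remark}

{\bf Organization of the paper.} Section~\ref{sec:moments} contains the balances of energy and enstrophy and the proof of Theorem~\ref{thm:wp}. Section~\ref{sec:zeroth} contains the virial identity, the estimate for the vorticity flux, and the proof of Theorem~\ref{thm:zeroth}. Theorems~\ref{thm:lower}, \ref{thm:decay}, and~\ref{thm:steady} are proved in Sections~\ref{sec:lower}, \ref{sec:decay}, and~\ref{sec:steady}. Constants denoted by $c$ or $C$ never depend on $\nu$, and those that do are written $C_\nu$.

\section{Moment bounds at fixed viscosity}\label{sec:moments}

The main unknown in the proofs is the potential vorticity
\[
q=\frac{\dz u}{r}.
\]
If $u\in\DD(A)$, then $q\in H^1_0(Q)$. Indeed, $\dz u$ vanishes on the lids by the boundary condition, and on the side walls because $u$ vanishes there.

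We first record some elementary inequalities. A function $g$ with $\overline g=0$ obeys
\begin{align}
\|g(r,\cdot)\|_{L^\infty_z}\leq\|\dz g(r,\cdot)\|_{L^2_z}. \label{eq:vertical}
\end{align}
For $g\in\DD(A)$, set $[g]=\|\dz g\|^{1/2}\|\dr\dz g\|^{1/2}$. The fundamental theorem of calculus in $r$, together with \eqref{eq:vertical} and \eqref{eq:Awp}, gives
\[
\|g\|_{L^\infty}+\|\dz g\|_{L^\infty_rL^2_z}\leq C[g],\qquad \|w(g)\|_{L^2_rL^\infty_z}\leq C\|g\|_V.
\]
Let $B(g,h)$ denote $g\dr h+w(g)\dz h$ minus its vertical mean, so that the nonlinear terms and the pressure in \eqref{eq:u} add up to $B(u,u)$. We obtain
\begin{align}
\|B(g,h)\|\leq C\big([g]\,\|h\|_V+\|g\|_V[h]\big),\qquad
[u]\leq C\min\big(\|u\|_V^{1/2}\|Au\|^{1/2},\|\nabla q\|\big). \label{eq:B}
\end{align}
For $u\in\DD(A)$ the field $(u,w)$ belongs to $L^\infty\cap H^1$, is tangent to $\partial Q$, and satisfies $\dr(ru)+\dz(rw)=0$. Consequently $u\dr+w\dz$ is skew-symmetric for $\la\cdot,\cdot\ra$ on $H^1(Q)$.

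\begin{lemma}[\bf Balances of energy and enstrophy]\label{lem:balance}
A solution of \eqref{eq:u} in the class of Theorem~\ref{thm:wp} satisfies, on its interval of existence,
\begin{align}
d\|u\|^2+2\nu\|u\|_V^2\,dt&=2\big(\eps+\la f,u\ra\big)dt+2\sum_k\la\sigma_k,u\ra\,dW^k, \label{eq:energy}\\
d\|q\|^2+2\nu\|\nabla q\|^2\,dt&=2\Big(\eta-\int_Qf\,\dz q\,dr\,dz\Big)dt+2\sum_k\la r^{-1}\dz\sigma_k,q\ra\,dW^k. \label{eq:enstrophy}
\end{align}
Moreover, for every $\psi\in H^1_0(Q)$,
\begin{align}
d\la q,\psi\ra&=\Big(\la q,u\dr\psi+w\dz\psi\ra-\nu\la\nabla q,\nabla\psi\ra+\int_Q\big(2\nu\psi\,\dr q-f\,\dz\psi\big)\,dr\,dz\Big)dt\notag\\
&\qquad+\sum_k\la r^{-1}\dz\sigma_k,\psi\ra\,dW^k. \label{eq:q:weak}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
By \eqref{eq:B}, the drift in \eqref{eq:u} is locally square integrable in time with values in $H$. The It\=o formula and the cancellation $\la B(u,u),u\ra=0$ give \eqref{eq:energy}.

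Next we apply to \eqref{eq:u} the operator $r^{-1}\dz$, which is bounded from $L^2(Q)$ to $H^{-1}(Q)$. Since $\dr u+\dz w=-u/r$, we find
\[
dq+\Big(u\dr q+w\dz q-\nu\Big(\dr^2q+\frac3r\dr q+\dz^2q\Big)\Big)dt=\frac{\dz f}{r}\,dt+\sum_k\frac{\dz\sigma_k}{r}\,dW^k.
\]
Its weak form is \eqref{eq:q:weak}. The process $q$ is locally square integrable in $H^1_0$, and its drift is locally square integrable in $H^{-1}$. The It\=o formula for the triple $H^1_0\subset L^2(dm)\subset H^{-1}$ therefore applies. It yields \eqref{eq:enstrophy}, because the transport term cancels and $\int_Qq\,\dr q\,dr\,dz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
The construction is pathwise, so we may assume that $u_0$ is deterministic. Let $E_T=C([0,T];V)\cap L^2(0,T;\DD(A))$. The solution of the linear equation, obtained by omitting $B$, belongs to $E_T$ almost surely. By \eqref{eq:B},
\[
\|B(g,h)\|_{L^2(0,T;H)}\leq CT^{1/4}\|g\|_{E_T}\|h\|_{E_T}.
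\]
The contraction principle then gives a unique maximal adapted solution, which is global unless $\|u\|_V$ becomes unbounded in finite time.

As in~\cite{GKVZ}, we apply the It\=o formula to $\log Y$, where $Y=1+\|u\|_V^2$. Since $\|B(u,u)\|\leq C\|\nabla q\|\|u\|_V$ and the logarithm is concave,
\[
d\log Y+\nu\frac{\|Au\|^2}{Y}\,dt\leq C_\nu\big(1+\|\nabla q\|^2\big)dt+2\sum_k\frac{\la\sigma_k,Au\ra}{Y}\,dW^k.
\]
The stochastic integrands are bounded. Let $\tau_R$ be the first time at which $Y\geq R$. Combining the last inequality with \eqref{eq:energy} and \eqref{eq:enstrophy}, we obtain
\begin{align}
\EE\log Y(T\wedge\tau_R)+\EE\int_0^{T\wedge\tau_R}\Big(\frac{\|Au\|^2}{Y}+Y+\|\nabla q\|^2\Big)dt\leq C_\nu\big(1+\|u_0\|_V^2+T\big). \label{eq:log}
\end{align}
Hence $\Prb(\tau_R\leq T)\to0$ as $R\to\infty$, and the solution is global.

Let $u$ and $u+h$ be two solutions driven by the same noise. Then
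\[
\partial_th+\nu Ah+B(h,u)+B(u,h)+B(h,h)=0,
\]
so \eqref{eq:B} and Young's inequality give
\[
\frac{d}{dt}\|h\|_V^2\leq C_\nu\big(\|u\|_V^4+\|h\|_V^4+\|Au\|^2\big)\|h\|_V^2.
\]
We apply the Gr\"onwall lemma up to the first time at which $\|h\|_V=1$. It shows that, almost surely, $h(t)\to0$ in $V$ as $h(0)\to0$. Dominated convergence gives the Feller property.

Finally, $\|Au\|\leq\|Au\|^2/Y+Y$. By \eqref{eq:log}, the time averages of $\EE\|Au\|$ over $[0,T]$ are bounded for $T\geq1$. The embedding $\DD(A)\subset V$ is compact, so the Krylov-Bogoliubov theorem provides an invariant measure. Its ergodic decomposition provides an ergodic one.
\end{proof}

\begin{lemma}[\bf Dissipation rates of an invariant measure]\label{lem:stat}
Let $f=0$ and let $\mu$ be an invariant measure of \eqref{eq:u}. Then
\begin{align}
\nu\int_V\|u\|_V^2\,d\mu=\eps,\qquad \nu\int_V\|\nabla q\|^2\,d\mu=\eta. \label{eq:stat}
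\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:stat}]
Let $G(u)=\|u\|^2+\|q\|^2$. For deterministic $u_0$, Lemma~\ref{lem:balance} and the Poincar\'e inequality give $\EE G(u(t))\leq e^{-c\nu t}G(u_0)+C_\nu$. By invariance and Jensen's inequality, for every $R>0$,
\[
\int_V(G\wedge R)\,d\mu\leq\int_V\big((e^{-c\nu t}G+C_\nu)\wedge R\big)\,d\mu.
\]
We let $t\to\infty$ and then $R\to\infty$, and conclude that $G$ is $\mu$-integrable. For the stationary solution with law $\mu$, the stochastic integrals in \eqref{eq:energy} and \eqref{eq:enstrophy} therefore have mean zero. Taking expectations gives \eqref{eq:stat}.
\end{proof}

\section{The zeroth law}\label{sec:zeroth}

For a Lipschitz function $\phi$ on $\overline Q$ and $u\in\DD(A)$, let
\[
J_\phi(u)=\la q,u\dr\phi+w\dz\phi\ra.
\]
This is the rate at which the inviscid dynamics changes the moment $\la q,\phi\ra$. The Poincar\'e inequality gives the crude bound
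\begin{align}
|J_\phi(u)|\leq C\|\nabla\phi\|_{L^\infty}\|\nabla q\|\|u\|_V. \label{eq:J:crude}
\end{align}
For a suitable $\phi$, this rate is coercive.

\begin{lemma}[\bf Virial identity]\label{lem:virial}
Let $u\in\DD(A)$, $\chi\in C^1([1,2])$, and $\phi=\chi(r)z$. Then
\begin{align}
J_\phi(u)=\int_1^2\Big(\frac{\chi'}{2}\,u(r,1)^2+\Big(\frac\chi r-\chi'\Big)\overline{u^2}\Big)dr. \label{eq:virial}
\end{align}
In particular, for $\phi_*=(1+r)z$,
\begin{align}
J_{\phi_*}(u)=\int_1^2\Big(\frac12u(r,1)^2+\frac{\overline{u^2}}{r}\Big)dr\geq\frac14\big(\|u\|^2+\|u\|_{\tp}^2\big). \label{eq:coercive}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:virial}]
Since $q\,dm=\dz u\,dr\,dz$, we have $J_\phi(u)=\int_Q(\chi'zu+\chi w)\,\dz u\,dr\,dz$. Integration by parts in $z$ gives
\[
\int_0^1zu\,\dz u\,dz=\frac12u(r,1)^2-\frac12\overline{u^2},\qquad
\int_0^1w\,\dz u\,dz=\int_0^1u\Big(\dr u+\frac ur\Big)dz=\frac12\dr\overline{u^2}+\frac{\overline{u^2}}{r}.
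\]
The function $\overline{u^2}$ vanishes at $r=1,2$, so an integration by parts in $r$ gives \eqref{eq:virial}. The inequality in \eqref{eq:coercive} holds because $r\leq2$.
\end{proof}

The function $\phi_*$ is not admissible in \eqref{eq:q:weak}, since it does not vanish on $\partial Q$. For $0<a,b\leq1/2$ we therefore introduce the cutoffs
\[
\rho_a(r)=\min\Big(1,\frac{r-1}{a},\frac{2-r}{a}\Big),\qquad
\zeta_b(z)=\min\Big(1,\frac zb,\frac{1-z}{b}\Big).
\]
The error that they produce represents the flux of vorticity through the boundary.

\begin{lemma}[\bf Estimate on the vorticity flux]\label{lem:flux}
Let $\phi\in C^1(\overline Q)$ and $\psi=\phi\rho_a\zeta_b$. Every solution of \eqref{eq:u} satisfies
\begin{align}
d\la q,\psi\ra=\Big(J_\phi(u)+R(u)-\int_Qf\,\dz\psi\,dr\,dz\Big)dt+\sum_k\la r^{-1}\dz\sigma_k,\psi\ra\,dW^k, \label{eq:flux}
\end{align}
where, for a universal constant $C$,
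\begin{align}
|R(u)|\leq C\|\phi\|_{C^1}\|\nabla q\|\Big(a\|\dr u\|_{L^2(S_a)}+b\|\dr u\|_{L^2(L_b)}+\frac{\nu}{\sqrt a}+\frac{\nu}{\sqrt b}\Big). \label{eq:R}
\end{align}
\end{lemma}

We first deduce the main theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:zeroth}]
The equality in \eqref{eq:main} is part of Lemma~\ref{lem:stat}. Let $u$ be the stationary solution with law $\mu$, and set $\delta=\nu\eps^{-1/3}$.

If $\delta>1/2$, then \eqref{eq:J:crude} and \eqref{eq:stat} give
\[
\EE J_{\phi_*}(u)\leq\frac{C\sqrt{\eps\eta}}{\nu}\leq2C\eps^{1/6}\eta^{1/2}.
\]
If $\delta\leq1/2$, we apply Lemma~\ref{lem:flux} with $\phi=\phi_*$ and $a=b=\delta$. All the terms in \eqref{eq:flux} are integrable, by \eqref{eq:stat}. Since $\EE\la q,\psi\ra$ is constant in time, we have $\EE J_{\phi_*}(u)=-\EE R(u)$. The bound \eqref{eq:R}, the Cauchy-Schwarz inequality, and \eqref{eq:stat} now yield
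\begin{align}
\EE J_{\phi_*}(u)\leq\EE|R(u)|\leq C\sqrt{\frac\eta\nu}\,\Big(\delta\sqrt{\frac\eps\nu}+\frac{\nu}{\sqrt\delta}\Big)=2C\eps^{1/6}\eta^{1/2}. \label{eq:ER}
\end{align}
In both cases \eqref{eq:coercive} completes the proof, because $\eps^{1/6}\eta^{1/2}=\kappa\,\eps^{2/3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flux}]
We may assume that $\|\phi\|_{C^1}=1$. Write $\phi-\psi=\psi_1+\psi_2$, where
\[
\psi_1=\phi(1-\rho_a),\qquad \psi_2=\phi\rho_a(1-\zeta_b).
\]
Since $\psi\in H^1_0(Q)$, the identity \eqref{eq:q:weak} gives \eqref{eq:flux} with
\[
R(u)=-J_{\psi_1}(u)-J_{\psi_2}(u)-\nu\la\nabla q,\nabla\psi\ra+2\nu\int_Q\psi\,\dr q\,dr\,dz.
\]
We have $\|\psi\|_{H^1}\leq C(a^{-1/2}+b^{-1/2})$, which takes care of the last two terms.

For the first two terms we use the Poincar\'e inequality $\|g\|_{L^2(I)}\leq|I|\,\|g'\|_{L^2(I)}$, valid when $g$ vanishes at an endpoint of the interval $I$. It applies both to $q$ and to the normal component of the velocity.

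On the side walls $q=u=0$. Therefore
\[
\|q\|_{L^2(S_a)}\leq Ca\|\nabla q\|,\qquad \|u\|_{L^2(S_a)}\leq Ca\|\dr u\|_{L^2(S_a)}.
\]
The set $S_a$ consists of entire vertical columns, so \eqref{eq:Awp} also gives $\|w\|_{L^2(S_a)}\leq C\|\dr u\|_{L^2(S_a)}$. The function $\psi_1$ vanishes outside $S_a$, and $|\dr\psi_1|\leq C/a$ and $|\dz\psi_1|\leq C$. Hence
\[
|J_{\psi_1}(u)|\leq C\|q\|_{L^2(S_a)}\Big(\frac1a\|u\|_{L^2(S_a)}+\|w\|_{L^2(S_a)}\Big)\leq Ca\|\nabla q\|\|\dr u\|_{L^2(S_a)}.
\]

On the lids $q=w=0$. The set $L_b$ consists of entire horizontal segments, and the Poincar\'e inequality along these segments gives
\[
\|u\|_{L^2(L_b)}+\frac1a\|u\|_{L^2(S_a\cap L_b)}\leq C\|\dr u\|_{L^2(L_b)}.
\]
In the vertical direction we obtain
\[
\|q\|_{L^2(L_b)}\leq Cb\|\nabla q\|,\qquad \|w\|_{L^2(L_b)}\leq Cb\|\dr u+u/r\|_{L^2(L_b)}\leq Cb\|\dr u\|_{L^2(L_b)}.
\]
The function $\psi_2$ vanishes outside $L_b$, and $|\dr\psi_2|\leq C(1+a^{-1}\mathbf 1_{S_a})$ and $|\dz\psi_2|\leq C/b$. Hence
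\[
|J_{\psi_2}(u)|\leq Cb\|\nabla q\|\|\dr u\|_{L^2(L_b)},
\]
which completes the proof of \eqref{eq:R}.
\end{proof}

\section{Nondegeneracy of invariant measures}\label{sec:lower}

We prove the three bounds in \eqref{eq:lower} in the order in which they are stated. The noise keeps the surface velocity away from zero. By the virial identity this requires a flux of vorticity through the boundary, and we show that the flux passes through the side walls, where it costs energy. That energy has to be carried to the walls by the flow.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $u$ solves \eqref{eq:u} with $f=0$, then $\lambda u(\lambda t)$ solves the same equation with viscosity $\lambda\nu$, coefficients $\lambda^{3/2}\sigma_k$, and rescaled Brownian motions. Taking $\lambda=\eps^{-1/3}$, we may assume that $\eps=1$. In this proof the constants depend on the noise, $\nu$ is sufficiently small, and $u$ is the stationary solution with law $\mu$.

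\emph{Step 1. The surface velocity.} Choose $j$ such that $\chi=\sigma_j(\cdot,1)$ is not identically zero. We apply Lemma~\ref{lem:flux} with $\phi=\chi(r)z$ and $a=b=\nu$, and write $X=\la q,\psi\ra$. For every $g\in V$,
\begin{align}
\la r^{-1}\dz g,\phi\ra=\int_1^2\chi(r)g(r,1)\,dr. \label{eq:trace}
\end{align}
The coefficient of $dW^j$ in \eqref{eq:flux} therefore tends to $\int_1^2\chi^2dr>0$ as $\nu\to0$. Thus the martingale part of $X(t)-X(0)$ is a centered Gaussian variable with variance at least $ct$. By \eqref{eq:virial} and Theorem~\ref{thm:zeroth} we have $\EE|J_\phi(u)|\leq C$, and $\EE|R(u)|\leq C$ as in \eqref{eq:ER}. It follows that
\[
c\sqrt t\leq\EE|X(t)-X(0)|+Ct\leq2\,\EE|X|+Ct.
\]
Fixing a small $t$, we obtain $\EE|X|\geq c$. On the other hand,
\[
\EE|X-\la q,\phi\ra|\leq C\,\EE\|q\|_{L^2(S_\nu\cup L_\nu)}\leq C\nu\,\EE\|\nabla q\|\leq C\sqrt\nu.
\]
By \eqref{eq:trace} we have $|\la q,\phi\ra|\leq C\|u\|_{\tp}$. We conclude that $\EE\|u\|_{\tp}^2\geq c_1$ for some $c_1>0$.

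\emph{Step 2. Dissipation at the side walls.} The function $\dr u$ has zero vertical mean, so \eqref{eq:vertical} gives
\[
\|\dr u\|_{L^2(L_b)}\leq C\sqrt b\,\|\dr\dz u\|\leq C\sqrt b\,\|\nabla q\|.
\]
We apply Lemma~\ref{lem:flux} with $\phi=\phi_*$, $a=K\nu$, and $b=\nu^{3/4}$. Let $D_K=\nu\,\EE\|\dr u\|_{L^2(S_{K\nu})}^2$. Step 1, \eqref{eq:coercive}, \eqref{eq:R}, and \eqref{eq:stat} imply
\[
\frac{c_1}{4}\leq\EE J_{\phi_*}(u)\leq\EE|R(u)|\leq C\Big(K\sqrt{\eta D_K}+\eta\,\nu^{1/8}+\sqrt{\frac\eta K}+\sqrt\eta\,\nu^{1/8}\Big).
\]
We first fix $K$ so large that the third term on the right is at most $c_1/8$. For small $\nu$ we then obtain $D_K\geq c_2$ for some $c_2>0$.

\emph{Step 3. The velocity in the interior.} We may assume that $\EE\|u\|_{L^3}^3$ is finite. Fix a smooth function $\theta\colon[1,2]\to[0,1]$ which equals $1$ near both endpoints and satisfies $\sum_k\la\theta\sigma_k,\sigma_k\ra\leq c_2$. We apply the It\=o formula to $\la\theta u,u\ra$. The pressure does not contribute, because $\theta u$ has zero vertical mean. By stationarity,
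\[
\frac12\EE\int_Q\theta'u^3\,dm=\nu\,\EE\int_Q\theta\Big(|\nabla u|^2+\frac{u^2}{r^2}\Big)dm+\nu\,\EE\int_Q\theta'u\,\dr u\,dm-\frac12\sum_k\la\theta\sigma_k,\sigma_k\ra.
\]
For small $\nu$ we have $\theta=1$ on $S_{K\nu}$, so the first term on the right is at least $c_2$. The second is $O(\sqrt\nu)$ by Theorem~\ref{thm:zeroth}. The left side is therefore at least $c_2/4$, which gives the last bound in \eqref{eq:lower}.
\end{proof}

\section{Universal decay}\label{sec:decay}

In this section and the next, all $\sigma_k$ vanish. We define the largest inward velocity in a column and its weighted integral by
\[
M(t,r)=\max_{0\leq z\leq1}\big(-u(t,r,z)\big),\qquad N(t)=\int_1^2(1+r)M(t,r)\,dr.
\]
Both are nonnegative, since $\overline u=0$. By \eqref{eq:vertical}, $M$ is continuous in time with values in $L^2(1,2)$, and so $N$ is continuous. The next lemma is the counterpart of \eqref{eq:coercive} in which viscosity has a favorable sign.

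\begin{lemma}[\bf Estimate on the largest inward velocity]\label{lem:max}
For all $\nu>0$ and $0\leq s<t$,
\begin{align}
N(t)+\int_s^t\int_1^2\Big(\frac{M^2}{2}+\frac{\overline{u^2}}{r}\Big)dr\,dt'\leq N(s)+\frac52\|f\|_{L^\infty}(t-s). \label{eq:max}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Let $F=\|f\|_{L^\infty}$. Since $\int_1^2(1+r)^2dr=19/3$, the Cauchy-Schwarz inequality and \eqref{eq:max} give
\begin{align}
N(t)-N(s)\leq\int_s^t\Big(\frac52F-\frac3{38}N^2\Big)dt'. \label{eq:riccati}
\end{align}
The function $N_*(t)=38/(3t)+6\sqrt F$ satisfies $N_*'\geq\frac52F-\frac3{38}N_*^2$. We claim that $N\leq N_*$. Suppose that $N(t)>N_*(t)$. Since $N_*$ tends to infinity at time zero, there is a last time $s\in(0,t)$ at which $N=N_*$. Then \eqref{eq:riccati} gives $N(t)-N(s)\leq N_*(t)-N_*(s)$, which is a contradiction.

Returning to \eqref{eq:max}, we find for $0<\tau\leq t/2$ that
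\begin{align}
\frac14\int_{t-\tau}^t\|u\|^2\,dt'\leq\frac{76}{3t}+6\sqrt F+\frac52F\tau. \label{eq:window}
\end{align}
If $f=0$, then $\|u\|$ is nonincreasing by \eqref{eq:energy}. The choice $\tau=t/2$ gives $\|u(t)\|^2\leq608/(3t^2)$, which implies \eqref{eq:decay}.

If $f\neq0$, take $\tau=\min(t/2,F^{-1/2})$. The right side of \eqref{eq:window} is at most $C/\tau$, so $\|u(s)\|\leq C/\tau$ for some $s\in(t-\tau,t)$. By \eqref{eq:energy}, we have $\|u(t)\|\leq\|u(s)\|+CF\tau\leq C/\tau$. This is \eqref{eq:absorb}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
The function $y=-u$ solves
\begin{align}
\partial_ty=y\dr y-w\dz y+\dr p-\nu Ay-f,\qquad \dz w=\dr y+\frac yr. \label{eq:y}
\end{align}
We approximate the maximum by a smooth function. For $\beta>0$, let
\[
M_\beta=\frac1\beta\log\int_0^1e^{\beta y}\,dz,\qquad g=e^{\beta(y-M_\beta)},\qquad \{h\}=\int_0^1h\,g\,dz,\qquad N_\beta=\int_1^2(1+r)M_\beta\,dr.
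\]
Thus $\{\cdot\}$ is the average with respect to a probability density on $(0,1)$. Jensen's inequality gives $M_\beta\geq\overline y=0$ and $\beta(\{y\}-M_\beta)=\int_0^1g\log g\,dz\geq0$. Hence
\begin{align}
0\leq M_\beta\leq\{y\}\leq M. \label{eq:order}
\end{align}
For every $t$ and almost every $r$ the function $y(t,r,\cdot)$ is continuous, so $M_\beta\to M$ as $\beta\to\infty$.

\emph{The time derivative.} We have $y\geq M-1/\beta$ within distance $(\beta\|\dz y\|_{L^2_z})^{-2}$ of a maximum point. Therefore
\[
\|g\|_{L^2_z}^2\leq\|g\|_{L^\infty_z}\leq e\big(1+\beta^2\|\dz y\|_{L^2_z}^2\big).
\]
Since $y\in C([0,\infty);V)$, the function $g(t)$ is locally bounded in $L^2(Q)$ and continuous in measure, and hence weakly continuous in $L^2(Q)$. By the convexity of $M_\beta$ in $y$,
\[
\int_Q(1+r)g(s)\big(y(t)-y(s)\big)\,dr\,dz\leq N_\beta(t)-N_\beta(s)\leq\int_Q(1+r)g(t)\big(y(t)-y(s)\big)\,dr\,dz.
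\]
As $\partial_ty\in L^2_{loc}([0,\infty);H)$, it follows that $N_\beta$ is absolutely continuous and that
\begin{align}
N_\beta'=\int_1^2(1+r)\{\partial_ty\}\,dr\qquad\mbox{for almost every }t. \label{eq:Nbeta}
\end{align}
We fix such a time with $y\in\DD(A)$ and insert \eqref{eq:y} in \eqref{eq:Nbeta}. The force contributes at most $\frac52\|f\|_{L^\infty}$.

\emph{The viscous term.} Since $y$ is bounded and $\dr y\in L^4(Q)$, we have $M_\beta\in H^2(1,2)$, and
\[
\dr M_\beta=\{\dr y\},\qquad
\dr^2M_\beta=\{\dr^2y\}+\beta\big(\{(\dr y)^2\}-\{\dr y\}^2\big)\geq\{\dr^2y\}.
\]
The Neumann condition gives $\{\dz^2y\}=-\beta\{(\dz y)^2\}\leq0$. Together with \eqref{eq:order}, these relations yield
\[
\{-Ay\}\leq\dr\Big(\dr M_\beta+\frac{M_\beta}{r}\Big).
\]
The function $M_\beta$ is nonnegative and vanishes at $r=1,2$. Thus $\dr M_\beta(2)\leq0\leq\dr M_\beta(1)$, and
\[
\int_1^2(1+r)\{-Ay\}\,dr\leq\Big[(1+r)\dr M_\beta\Big]_{r=1}^{r=2}-\int_1^2\frac{M_\beta}{r}\,dr\leq0.
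\]

\emph{The pressure.} Since $p$ is independent of $z$, we have $\{\dr p\}=\dr p$. By \eqref{eq:Awp},
\[
\int_1^2(1+r)\,\dr p\,dr=\int_1^2\Big(\frac{1+r}{r}\Big)'r\,\overline{u^2}\,dr=-\int_1^2\frac{\overline{u^2}}{r}\,dr.
\]

\emph{The transport terms.} We use $g\,\dz y=\beta^{-1}\dz g$ and integrate by parts in $z$. This gives
\[
\{y\dr y-w\dz y\}=M_\beta\,\dr M_\beta+e_\beta,\qquad
e_\beta=\{(y-M_\beta)\dr y\}+\frac1\beta\Big\{\dr y+\frac yr\Big\}.
\]
The main term contributes $-\frac12\int_1^2M_\beta^2\,dr$ to \eqref{eq:Nbeta}. By \eqref{eq:order},
\[
\{|y-M_\beta|\}\leq\{M-y\}+(M-M_\beta)\leq2(M-M_\beta),
\]
and so
\[
|e_\beta|\leq2(M-M_\beta)\|\dr y\|_{L^\infty_z}+\frac1\beta\big(\|\dr y\|_{L^\infty_z}+\|y\|_{L^\infty_z}\big).
\]
By \eqref{eq:vertical}, the functions $M$, $\|y\|_{L^\infty_z}$, and $\|\dr y\|_{L^\infty_z}$ are square integrable on $(s,t)\times(1,2)$. Dominated convergence shows that $e_\beta\to0$ in $L^1((s,t)\times(1,2))$.

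Altogether,
\[
N_\beta'+\int_1^2\Big(\frac{M_\beta^2}{2}+\frac{\overline{u^2}}{r}\Big)dr\leq\frac52\|f\|_{L^\infty}+3\int_1^2|e_\beta|\,dr.
\]
We integrate over $(s,t)$ and let $\beta\to\infty$ to obtain \eqref{eq:max}.
\end{proof}

\begin{remark}[\bf Blow-up for the inviscid equations]
The proof uses only the sign of the viscous term. It therefore applies when $\nu=0$ and $f=0$, to any solution $u\in C([0,T];V\cap H^2)$. Such a solution conserves energy, so \eqref{eq:decay} gives $T\|u_0\|\leq15$. Thus no nonzero smooth axisymmetric swirl-free solution of the inviscid Primitive Equations in $\OO$ is global. Blow-up for particular classes of planar data was proved in~\cite{CINT,Wong}.
\end{remark}

\section{Taylor's law for a steady force}\label{sec:steady}

A force with $\Gamma\neq0$ creates net vorticity at a constant rate. This vorticity must leave through the boundary, and Lemma~\ref{lem:flux} shows that it cannot do so without dissipation of energy.

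\begin{proof}[Proof of Theorem~\ref{thm:steady}]
Fix $\nu$ and $u_0$, and let $o(1)$ denote quantities that tend to zero as $T\to\infty$. Set
\[
U_T^2=\big\la\|u\|^2\big\ra_T,\qquad \eps_T=\big\la\nu\|u\|_V^2\big\ra_T,\qquad \eta_T=\big\la\nu\|\nabla q\|^2\big\ra_T.
\]
By \eqref{eq:absorb}, the norm $\|u(t)\|$ is bounded in time and $U_T^2\leq CF+o(1)$. Since $q$ and $\dz f$ vanish on the lids, two integrations by parts give
\[
-\int_Qf\,\dz q\,dr\,dz=-\int_Q\frac{u\,\dz^2f}{r}\,dr\,dz\leq CF\|u\|.
\]
The balances \eqref{eq:energy} and \eqref{eq:enstrophy} therefore imply
\begin{align}
\eps_T+\eta_T\leq CFU_T+o(1)\leq CF^{3/2}+o(1), \label{eq:upper}
\end{align}
and also $\|q(T)\|^2=O(T)$. This proves the upper bounds in \eqref{eq:taylor}.

For the lower bounds we apply Lemma~\ref{lem:flux} with $\phi=1$ and $a=b=\delta$, where $\delta=K\nu F^{-1/2}\leq1/2$ and $K$ is to be chosen. Then $J_\phi=0$, and
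\[
-\int_Qf\,\dz\psi\,dr\,dz=\int_Q\psi\,\dz f\,dr\,dz=\Gamma+O(\delta F).
\]
We average \eqref{eq:flux} over $[0,T]$. Its left side contributes $o(1)$, because $\|q(T)\|=O(\sqrt T)$. With \eqref{eq:R} we obtain
\[
|\Gamma|\leq C\Big(\delta F+\frac\delta\nu\sqrt{\eps_T\eta_T}+\sqrt{\frac{\nu\eta_T}{\delta}}\Big)+o(1).
\]
We divide by $F$ and use \eqref{eq:upper} to bound $\eta_T$. For a universal constant $C_0$,
\[
\gamma:=\frac{|\Gamma|}{F}\leq C_0\Big(\frac{K\nu}{F^{1/2}}+K\Big(\frac{\eps_T}{F^{3/2}}\Big)^{1/2}+\frac1{\sqrt K}\Big)+o(1).
\]
Choose $K=(4C_0/\gamma)^2$, and let $\nu F^{-1/2}$ be so small that $\delta\leq\min(1/2,\gamma/(4C_0))$. The first and third terms on the right then add up to at most $\gamma/2$. Hence $\eps_T\geq c\gamma^6F^{3/2}$ for all large $T$. The first inequality in \eqref{eq:upper} now gives $U_T\geq c\gamma^6F^{1/2}$ for all large $T$, which completes the proof.
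\end{proof}

\end{document}
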